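\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\title{Wilson loops in the abelian lattice Higgs model for all hopping parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the leading order behavior at large inverse temperature $\beta$ of Wilson loop expectations in the fixed length $\Z_n$ lattice Higgs model on $\Z^4$, for every hopping parameter $\kappa\ge 0$ and every loop. We estimate the logarithm of the expectation, so no relation between $\beta$ and the length of the loop is needed. For $n=2$ the decay rate is an explicit function of the Ising energy, and the relative error is $O(e^{-16\beta})$ at each $\kappa$, the critical value included. This exponent is optimal. For general $n$, the corresponding asymptotic formula for the logarithm holds uniformly in the loop, except precisely when $n=3$ and $\kappa$ is a point of discontinuity of the energy of the $\Z_3$ model.
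\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

In a lattice gauge theory, each edge of a lattice carries an element of a group, and the basic observables are the holonomies around loops, called Wilson loops. Chatterjee~\cite{C} computed their expectations to leading order for the group $\Z_2$ on $\Z^4$ at large inverse temperature $\beta$. Forsstr\"om, Lenells and Viklund~\cite{FLV} carried out such a computation in the presence of a Higgs field. This field brings in a second parameter, the hopping parameter $\kappa$, and at $\beta=\infty$ the model becomes the $\Z_n$ (or clock) model with coupling $2\kappa$.

The argument of~\cite{FLV} needs this spin model to be far inside its ordered phase. Its authors asked for a more explicit leading term and for the behavior at small $\kappa$ \cite[Remark~1.7]{FLV}. Later papers made progress on both questions, by methods that require $\kappa$ to be either very small or very large. Here we treat all $\kappa\ge0$. We expand only in the vortices of the gauge field, and control the Higgs field by correlation inequalities, which remain valid at a phase transition.

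\subsection{Preliminary notation}

Let $n\ge2$, $G=\Z_n$, $\vartheta=2\pi/n$ and $\rho(g)=e^{i\vartheta g}$. Up to an automorphism of $G$, this is the only faithful one-dimensional representation. Let $V_N$, $E_N$ and $P_N$ be the vertices, edges and plaquettes of $B_N=[-N,N]^4\cap\Z^4$. We list each cell once, with a fixed orientation. For $\sigma\in G^{E_N}$, the oriented sum of $\sigma$ around a plaquette $p$ is $(d\sigma)_p$. Put
\[
v_r(g)=e^{2r(\cos\vartheta g-1)}\quad(0\le r<\infty),\qquad v_\infty=\one_{\{0\}}.
\]
The factor $2$ makes our parameters agree with those of~\cite{FLV}, where both orientations of each cell are counted.

\subsection{Lattice Higgs model and Wilson loops}

In unitary gauge \cite[Section~2.2]{FLV}, the fixed length lattice Higgs model is the probability measure
\[
\mu_{N,\beta,\kappa}(\sigma)\propto\prod_{p\in P_N}v_\beta\bigl((d\sigma)_p\bigr)\prod_{e\in E_N}v_\kappa(\sigma_e),\qquad \sigma\in G^{E_N}.
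\]
We write $\E_{N,\beta,\kappa}$ for its expectation. By Ginibre's inequalities~\cite{G}, expectations of local functions have a limit $\langle\cdot\rangle_{\beta,\kappa}$ as $N\to\infty$ \cite[Section~2.3]{FLV}. When $\beta=\infty$, the field $\sigma$ is the gradient of the $\Z_n$ model with free boundary conditions.

As in~\cite{FLV}, a \emph{simple loop} $\gamma$ is a non-empty closed oriented path that uses no edge twice. It may revisit vertices. Its length is $|\gamma|$, and its Wilson loop observable is $W_\gamma=\rho(\sum_{e\in\gamma}\sigma_e)$, with the edges oriented along $\gamma$.

\subsection{Main results}

Let $\cE(J)$ be the nearest neighbor spin correlation of the Ising model on $\Z^4$ with coupling $J$, zero field and free boundary conditions.

\begin{theorem}\label{thm:Z2}
Let $G=\Z_2$ and
\[
\lambda(\beta,\kappa)=2e^{-24\beta}\bigl(\cosh4\kappa-\cE(2\kappa)\sinh4\kappa\bigr).
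\]
There is $\beta_0$ such that for every $\kappa\ge0$ there is $C(\kappa)<\infty$ with
\begin{equation}\label{eq:Z2}
\biggl|\frac{-\log\langle W_\gamma\rangle_{\beta,\kappa}}{\lambda(\beta,\kappa)|\gamma|}-1\biggr|\le C(\kappa)e^{-16\beta}
\end{equation}
for all $\beta\ge\beta_0$ and all simple loops $\gamma$. The constant $C(\kappa)$ stays bounded as $\kappa\to\infty$. Moreover, as $\beta\to\infty$, the left-hand side of~\eqref{eq:Z2} tends to zero uniformly in $\gamma$ and in $\kappa\in[0,\infty)$.
\end{theorem}

\begin{remark}
It follows that $|\langle W_\gamma\rangle_{\beta,\kappa}-e^{-\lambda(\beta,\kappa)|\gamma|}|\le C'(\kappa)e^{-16\beta}$. For comparison, \cite[Theorem~1.1]{FLV} has the additive error $C(e^{-4(\beta+\kappa/6)}+\sqrt{|\gamma_c|/|\gamma|})^{2/7}$, where $\gamma_c$ is the set of corner edges. That theorem requires $3\beta\ge2\kappa$ and $\kappa>1.61$, while the critical value is $\kappa_c\approx0.075$. The exponent $16$ in~\eqref{eq:Z2} cannot be increased; see Remark~\ref{rem:sharp}.
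\end{remark}

For general $n$, let $c_2=2$, let $c_n=2(1-\cos\vartheta)$ for $n\ge3$, and define
\[
\eps=v_\beta(1),\qquad
D(\kappa)=\Bigl\langle\frac{v_\kappa(\sigma_e+1)}{v_\kappa(\sigma_e)}\Bigr\rangle_{\infty,\kappa},\qquad
\lambda(\beta,\kappa)=c_n\eps^6D(\kappa).
\]
The function $D$ is the cost of twisting one edge in the $\Z_n$ model. It does not depend on $e$, and it is positive, non-increasing and left-continuous (Lemma~\ref{lem:D}). For $n=2$ we have $\eps=e^{-4\beta}$ and $D(\kappa)=\langle e^{-4\kappa\rho(\sigma_e)}\rangle_{\infty,\kappa}$, so the two definitions of $\lambda$ agree. For $n=2$ and $n=3$, $D(\kappa)$ is an affine function of the energy of the spin model.

\begin{theorem}\label{thm:Zn}
Let $n\ge2$. There are $\beta_0$, $\kappa_1$ and $C$, depending only on $n$, such that for all $\beta\ge\beta_0$, all $\kappa\ge0$ and all simple loops $\gamma$,
\begin{equation}\label{eq:Zn}
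(1-C\eps^4)\,\lambda(\beta,\kappa_+)\le\frac{-\log\langle W_\gamma\rangle_{\beta,\kappa}}{|\gamma|}\le(1+C\eps^4)\,\lambda(\beta,\kappa_-),
\end{equation}
where $\kappa_\pm=(1\pm C\eps^6)\kappa$. If $n\ge4$, then $\kappa_+$ may be replaced by $\kappa$. If $\kappa\ge\kappa_1$, then both $\kappa_+$ and $\kappa_-$ may be replaced by $\kappa$.
\end{theorem}

The last theorem says exactly when the shifts in $\kappa$ can be ignored. We write $D(\kappa+)$ for the right limit of $D$ at $\kappa$.

\begin{theorem}\label{thm:limit}
Fix $n\ge2$ and $\kappa\ge0$, and put $R_\beta(\gamma)=-\log\langle W_\gamma\rangle_{\beta,\kappa}/(\lambda(\beta,\kappa)|\gamma|)$. The following hold as $\beta\to\infty$, with suprema and infima over all simple loops.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\sup_\gamma|\langle W_\gamma\rangle_{\beta,\kappa}-e^{-\lambda(\beta,\kappa)|\gamma|}|\to0$.
\item If $n\ne3$, then $\sup_\gamma|R_\beta(\gamma)-1|\to0$.
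\item If $n=3$, then $\limsup\sup_\gamma R_\beta(\gamma)\le1$ and
\[
\inf_\gamma R_\beta(\gamma)\to\frac23+\frac13\,\frac{D(\kappa+)}{D(\kappa)}.
\]
Thus the conclusion of \textnormal{(ii)} holds if and only if $D$ is continuous at $\kappa$.
\item If $D$ is differentiable at $\kappa$, as it is for almost every $\kappa$, then $\sup_\gamma|R_\beta(\gamma)-1|=O(\eps^4)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The $\Z_3$ model is the three-state Potts model, whose transition on $\Z^4$ is expected to be of first order. So the exception in~(iii) should really occur. The loops responsible for it fill a box and push the Higgs field into the ordered phase.
\end{remark}

\begin{remark}
We leave two points open. We have not shown that $C(\kappa)$ in~\eqref{eq:Z2} is bounded on all of $[0,\infty)$. By Theorem~\ref{thm:Zn}, this would follow from a uniform $2/3$-H\"older bound on $\cE$, and we prove only a pointwise one. The difficult region is $\kappa\downarrow\kappa_c$; see~\cite{DG} for analyticity results above $\kappa_c$. We also do not know whether the exception in~(iii) disappears for loops that never revisit a vertex.
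\end{remark}

\subsection{Relation to other work}

For $\kappa=0$, the result of~\cite{C} was extended to other finite groups in~\cite{Cao,FLV0}. Forsstr\"om and Viklund~\cite{FV} then estimated the logarithm of the expectation for $\Z_2$ by a cluster expansion.

For large $\kappa$, Forsstr\"om~\cite{F1} extended~\cite{FLV} to Wilson lines, and expressed the leading term for $\Z_2$ and rectangular loops through the Ising energy. Adhikari~\cite{A} obtained Poisson approximations, also for non-abelian groups, when $\kappa$ is sufficiently large or sufficiently small. The strongest results we know of are those of Forsstr\"om~\cite{F2,F3,F4}. They rest on convergent expansions of the logarithm in the same two regions, and in the region $\beta\ll1$. In particular, \cite{F3} proves a pure perimeter law for large $\kappa$. Section~\ref{sec:large} is a routine use of that method, and we claim no novelty for it. To our knowledge, the leading order term was not known for intermediate $\kappa$, even for $n=2$ and even with an additive error.

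The idea of passing to flows and then expanding in the vortices appears in~\cite{F2,F4}. There the flows are expanded as well, which forces $\kappa$ to be small. That the vortices act as a small change of $\kappa$ is a classical heuristic~\cite{FS}. Proposition~\ref{prop:ginibre} is an instance of Ginibre's duplication method~\cite{G}. Versions with twists are due to Messager, Miracle-Sol\'e and Pfister~\cite{MMP} and, for Gaussian weights, to Regev and Stephens-Davidowitz~\cite{RS}. Section~\ref{sec:ising} combines known results on the Ising model; the use of the bubble diagram to bound the specific heat goes back to Sokal~\cite{S}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects preliminaries, and Section~\ref{sec:comp} proves the correlation inequalities. In Section~\ref{sec:vortices} we expand the vortex gas in the presence of an arbitrary flow. For bounded $\kappa$, this gives a lower bound on the Wilson loop expectation in Section~\ref{sec:flows} and an upper bound in Section~\ref{sec:upper}. Section~\ref{sec:large} treats large $\kappa$, and Section~\ref{sec:ising} concerns the Ising energy. The main results are proved in Section~\ref{sec:proofs}.

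\section{Preliminaries}\label{sec:prelim}

\subsection{Discrete exterior calculus}

All forms take values in $G$. We use two parts of the Poincar\'e lemma \cite[Lemma~2.2]{C}.
\begin{enumerate}[label=(P\arabic*)]
\item Every closed $1$-form or $2$-form on a box is exact.
\item A closed $2$-form on $\Z^4$ supported in the interior of a box $B$ equals $da$ for some $1$-form $a$ supported in $B$.
\end{enumerate}
Regard $G$ as a ring. A \emph{flow} is an element $k\in G^{E_N}$ such that $\sum_ek_e(d\eta)_e=0$ for all $\eta\in G^{V_N}$. For a closed $2$-form $\omega$ on $B_N$ and a flow $k$, put
\[
\omega(k)=\sum_ek_ea_e,\qquad\text{where }da=\omega.
\]
By (P1), this is well defined and additive in both arguments.

Since $v_r$ is even, the orientations of the cells are at our disposal. Given $\gamma$, we orient its edges along it and identify $\gamma$ with its indicator function, which is a flow. Then $W_\gamma=\rho((d\sigma)(\gamma))$. We also fix a finite integer $2$-chain $q$ with boundary $\gamma$. For large $N$, Stokes' theorem gives $\omega(\gamma)=\sum_pq_p\omega_p$.

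\subsection{Minimal configurations}

Let $|g|$ be the distance from $g$ to $0$ in the $n$-cycle. The \emph{degree} of a $2$-form is $\|\omega\|=\sum_p\min(|\omega_p|,2)$. Write $v_\beta(\omega)=\prod_pv_\beta(\omega_p)$. If $|g|\ge2$, then $n\ge4$ and $1-\cos\vartheta g\ge1-\cos2\vartheta\ge2(1-\cos\vartheta)$. Hence
\begin{equation}\label{eq:degree}
v_\beta(\omega)\le\eps^{\|\omega\|},
\end{equation}
with equality if $\omega$ takes values in $\{0,\pm1\}$.

\begin{lemma}\label{lem:minimal}
A non-zero closed $2$-form $\omega$ on $\Z^4$ with at most nine plaquettes in its support equals $g\,d\one_e$ for some edge $e$ and $g\in G$. In particular, if $\|\omega\|\le9$, then $\omega=\pm d\one_e$ and $\|\omega\|=6$.
\end{lemma}

\begin{proof}
The Hodge dual of $\omega$ is a non-zero $2$-cycle $z$ of the dual lattice with at most nine faces. We must show that $z$ is a multiple of the boundary of one $3$-cube.

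Let $T$ be the graph on $\{1,2,3,4\}$ that contains $ij$ when $z$ has a face parallel to the $ij$-plane. The projection of $z$ to that plane is a finite planar $2$-cycle, so it vanishes. Each type of face that occurs therefore occurs at least twice, and $T$ has at most four edges. Take a face of type $ij$ whose $j$th coordinate is maximal. Its upper side in direction $i$ must lie in another face of $z$, which has type $il$ with $l\ne j$. So $T$ has no vertex of degree one, and its edges form a triangle or a $4$-cycle.

Suppose that they form the $4$-cycle $13,14,23,24$. Each face is then a product $e\times e'$ of edges in the $12$-plane and the $34$-plane. The equation $\partial z=0$ says that $z$ is a $1$-cycle in each of $e$ and $e'$ separately. A non-zero $1$-cycle has at least four edges, so $z$ has at least sixteen faces, a contradiction.

Hence they form a triangle, say on $\{1,2,3\}$. Then $z$ is a sum of $2$-cycles in parallel hyperplanes, so $z=\partial y$ for a finite chain $y$ of cubes of type $123$. A line in direction $1$, $2$ or $3$ through the center of a cube of $y$ crosses at least two faces of $z$, and different lines cross different faces. Two cubes would give at least five lines and ten faces. So $y$ has one cube.
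\end{proof}

\subsection{The cluster expansion}

Consider a finite graph of maximal degree at most $20$. A \emph{polymer} is a non-zero $G$-valued function on its vertices with connected support. Two polymers are \emph{compatible} if their supports are disjoint and non-adjacent. Take any family of polymers $\nu$, with integer sizes $\ell(\nu)\ge|\supp\nu|$ and activities $z(\nu)\in\mathbb C$. Let $Z$ be the sum of $\prod z(\nu)$ over all sets of pairwise compatible polymers in the family.

A \emph{cluster} $\cV$ is a finite multiset of polymers whose incompatibility graph is connected. We define $z(\cV)$, $\ell(\cV)$ and $\supp\cV$ as the product, sum and union over its members.

\begin{lemma}[\cite{KP}; see {\cite[Chapter~5]{FrV}}]\label{lem:KP}
There is $x_0=x_0(n)\in(0,1)$ with the following property. If $x\le x_0$ and $|z(\nu)|\le x^{\ell(\nu)}$ for all $\nu$, then
\[
Z=\exp\sum_\cV\psi(\cV)z(\cV).
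\]
The real coefficient $\psi(\cV)$ depends only on the multiplicities and incompatibilities in $\cV$, and equals $1$ for a single polymer. For every vertex $p$ and every $m\ge1$,
\[
\sum_{\cV\colon p\in\supp\cV,\ \ell(\cV)\ge m}|\psi(\cV)z(\cV)|\le(x/x_0)^m.
\]
\end{lemma}

Indeed, at most $C^m$ polymers with support of size $m$ contain a given vertex. So the Koteck\'y--Preiss criterion holds for the activities $x_0^{\ell(\nu)}$ if $x_0$ is small, and the last bound follows by factoring out $(x/x_0)^{\ell(\cV)}$.

\subsection{Notation and standing assumptions}

Fix $\kappa_1$ with $v_{\kappa_1}(1)\le x_0/2$. Outside Section~\ref{sec:ising}, the constants $C$ and those implicit in $O(\cdot)$ depend only on $n$ and $\kappa_1$. We assume that $\beta$ is large in terms of $n$ and $\kappa_1$; in particular $\eps\le x_0/2$. The phrase ``$N$ large'' allows dependence on $\gamma$ and $\beta$. We put
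\[
t=\begin{cases}\eps^6&\text{if }n=2,\\2\eps^6&\text{if }n\ge3,\end{cases}
\qquad\cc(j)=\cos\vartheta j.
\]
Thus $\sum_{g\in\{1,-1\}}\eps^6\rho(gj)=t\,\cc(j)$, where $\{1,-1\}$ is a subset of $G$, and $c_n\eps^6=(1-\cos\vartheta)t$. For a function $f$ on $G$ and $s\in\mathbb R$, let
\[
\bar f(g)=\tfrac12\bigl(f(g+1)+f(g-1)\bigr),\qquad f^{(s)}=f+s\bar f.
\]

\section{Correlation inequalities}\label{sec:comp}

Half of an even element of $\Z_{2n}$ is a well-defined element of $G$. This allows the following definition.

\begin{definition}
For $f,f'\colon G\to\mathbb R$ and $x,y\in\Z_{2n}$, let
\[
K_{f,f'}(x,y)=f\Bigl(\frac{x-y}2\Bigr)f'\Bigl(\frac{x+y}2\Bigr)\quad\text{if }x\equiv y\pmod2,
\]
and let $K_{f,f'}(x,y)=0$ otherwise. We write $f\succeq f'$ if this matrix is symmetric and positive semidefinite.
\end{definition}

Let $X$ and $I$ be finite sets, and let $L_i$, $i\in I$, be linear forms on $\Z^X$ with integer coefficients. For a family $f=(f_i)_{i\in I}$ and $b\in G^I$, put
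\[
Z_f(b)=\sum_{\eta\in G^X}\prod_{i\in I}f_i(L_i\eta+b_i).
\]

\begin{proposition}\label{prop:ginibre}
If $f_i$ is even and $f_i\succeq f_i'$ for every $i$, then
\[
Z_f(0)\,\frac{Z_{f'}(b)+Z_{f'}(-b)}2\ge Z_{f'}(0)\,Z_f(b).
\]
\end{proposition}

\begin{proof}
For $a,a'\in\Z_{2n}^I$, let
\[
M(a,a')=\sum_{\xi,\zeta\in\Z_{2n}^X}\one\{\xi\equiv\zeta\bmod2\}\prod_iK_{f_i,f_i'}(L_i\xi+a_i,L_i\zeta+a_i').
\]
By the Schur product theorem, the summand is a positive semidefinite kernel in $(\xi,a)$ and $(\zeta,a')$. Hence $M$ is positive semidefinite. The map $(\xi,\zeta)\mapsto(\frac{\xi-\zeta}2,\frac{\xi+\zeta}2)$ is $2^{|X|}$-to-one from $\{\xi\equiv\zeta\bmod2\}$ onto $G^X\times G^X$. So for $a\equiv a'\bmod2$,
\[
M(a,a')=2^{|X|}Z_f\Bigl(\frac{a-a'}2\Bigr)Z_{f'}\Bigl(\frac{a+a'}2\Bigr).
\]
Choose $a\equiv b\bmod n$ and use $M(a,a)+M(-a,-a)\ge2M(a,-a)$.
\end{proof}

Part~(iii) of the next lemma shows that a small twist, of either sign, can be traded for a proportional change in $\kappa$.

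\begin{lemma}\label{lem:order}
\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For fixed $f$, the set of $f'$ with $f\succeq f'$ is a convex cone, invariant under translations of $G$.
\item If $0\le\kappa'\le\kappa\le\infty$, then $v_\kappa\succeq v_{\kappa'}$.
\item There is $A=A(n,\kappa_1)\ge1$ such that if $A|s|\le1$, $\kappa\le2\kappa_1$ and $0\le\kappa'\le(1-A|s|)\kappa$, then $v_\kappa^{(s)}\succeq v_{\kappa'}$ and $v_\kappa\succeq v_{\kappa'}^{(s)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $K_{f,f'}$ is linear in $f'$, and translating $f'$ by one replaces $(x,y)$ by $(x+1,y+1)$. This gives (i).

Let $u(x)=\cos(\pi x/n)$ and $w(x)=\sin(\pi x/n)$ on $\Z_{2n}$. For $\kappa<\infty$, put $a=2(\kappa+\kappa')$, $\delta=2(\kappa-\kappa')$ and
\[
K_0(x,y)=\exp\bigl(a\,u(x)u(y)+\delta\,w(x)w(y)\bigr).
\]
Then $K_{v_\kappa,v_{\kappa'}}=e^{-a}P\circ K_0$, where $P(x,y)=\one\{x\equiv y\bmod2\}$ and $\circ$ is the entrywise product. Expanding the exponential shows that $K_0$ is positive semidefinite, and so is $P$. This gives (ii), the case $\kappa=\infty$ being a limit.

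For (iii) we may assume $\kappa>0$ and $s\ne0$. Inequalities between matrices are meant in the sense of quadratic forms, and $[\phi]$ denotes the matrix $\phi(x)\phi(y)$. Let
\[
K_1(x,y)=e^{a\cos(\pi(x-y)/n)},\qquad\text{so that}\qquad K_1=\sum_{i,l\ge0}\frac{a^{i+l}}{i!\,l!}[u^iw^l]\ge K_0.
\]
We claim that
\begin{equation}\label{eq:K1}
K_1\le C(a/\delta)K_0.
\end{equation}
Put $Q_0=[1]$, $Q_j=[u^j]+[wu^{j-1}]$ for $j\ge1$, and $Q=\sum_{j=0}^{2n}a^jQ_j$. Keeping only the terms of order zero and one in $\delta$ in the expansion of $K_0$ gives $K_0\ge\delta Q/(a\,(2n)!)$.

On the other hand, $w^2=1-u^2$, and $u$ takes only $n+1$ values. Therefore $u^iw^l$ lies in the span of the functions $u^j$ ($j\ge0$) and $wu^{j-1}$ ($j\ge1$) with $j\le\min(i+l,2n)$. There are finitely many such spans and $|u^iw^l|\le1$, so the coefficients can be chosen bounded in terms of $n$. By the Cauchy--Schwarz inequality, $[u^iw^l]\le C\sum_{j\le\min(i+l,2n)}Q_j$. Consequently,
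\[
K_1\le C\sum_{j=0}^{2n}Q_j\sum_{m\ge j}\frac{(2a)^m}{m!}\le C\,2^{2n}e^{2a}Q.
\]
Since $a\le8\kappa_1$, this proves~\eqref{eq:K1}.

Let $T$ be the shift $(T\phi)(x)=\phi(x+1)$, and put
\[
S=\tfrac12(TK_0T+T^*K_0T^*),\qquad S'=\tfrac12(TK_0T^*+T^*K_0T).
\]
The two matrices in (iii) are $e^{-a}P\circ(K_0+sS)$ and $e^{-a}P\circ(K_0+sS')$. From $(T\mp T^*)K_0(T\mp T^*)^*\ge0$ we get $\pm S\le S'$. Since $K_1$ commutes with $T$, we also have $0\le S'\le K_1$. So $K_0+sS$ and $K_0+sS'$ are both at least $K_0-|s|K_1$. As $\delta/a\ge A|s|/2$, this is positive semidefinite by~\eqref{eq:K1} when $A$ is large.
\end{proof}

For a box $B$ containing the edge $e$, let $D_{B,e}(\beta,\kappa)$ be the expectation of $v_\kappa(\sigma_e+1)/v_\kappa(\sigma_e)$ in the Higgs model on $B$. We abbreviate $D_{B_N,e}$ to $D_{N,e}$.

\begin{lemma}\label{lem:D}
Let $\beta\in[0,\infty]$. Then $D_{B,e}(\beta,\kappa)$ is non-increasing in $B$ and in $\kappa$, and lies in $[v_\kappa(1),1]$. Its infimum $D(\beta,\kappa)$ over $B$ does not depend on $e$, and
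\begin{equation}\label{eq:average}
\lim_{N\to\infty}\frac1{|E_N|}\sum_{e\in E_N}D_{N,e}(\beta,\kappa)=D(\beta,\kappa).
\end{equation}
The function $D(\kappa)=D(\infty,\kappa)$ is non-increasing and left-continuous.
\end{lemma}

\begin{proof}
Let $X$ be the set of edges of $B$, and let $I$ consist of its edges and plaquettes, with the weights $f_i$ of the model. Then $D_{B,e}=Z_f(\one_e)/Z_f(0)$. By Proposition~\ref{prop:ginibre} and Lemma~\ref{lem:order}(ii), this ratio is non-increasing in each coupling. Shrinking $B$ amounts to setting couplings to zero. The ratio is $1$ when $\kappa=0$, and it is $v_\kappa(1)$ when all couplings except the one at $e$ are infinite.

The symmetries of the lattice show that the infimum does not depend on $e$. Monotonicity in $B$ gives~\eqref{eq:average}, because most edges are far from the boundary. Finally, an infimum of continuous non-increasing functions is left-continuous.
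\end{proof}

\section{Vortices}\label{sec:vortices}

Call two plaquettes adjacent if they lie in a common $3$-cell of $B_N$. A \emph{vortex} is a non-zero closed $2$-form on $B_N$ with connected support. Closed $2$-forms correspond bijectively to sets of compatible vortices. A vortex $\nu$ \emph{links} $\gamma$ if $\nu(\gamma)\ne0$. Let $\Omega_\gamma$ be the set of closed $2$-forms none of whose vortices links $\gamma$. For a flow $k$, define
\[
\Xi(k)=\sum_{\omega\text{ closed}}v_\beta(\omega)\rho(\omega(k)),\qquad
\Xi_\gamma(k)=\sum_{\omega\in\Omega_\gamma}v_\beta(\omega)\rho(\omega(k)).
\]
Note that $\Xi_\gamma(k+\gamma)=\Xi_\gamma(k)$. The point of the next proposition is that its errors are uniform in $k$.

\begin{proposition}\label{prop:vortex}
For every flow $k$, the numbers $\Xi(k)$ and $\Xi_\gamma(k)$ are positive, and
\begin{equation}\label{eq:bulk}
\log\Xi(k)=t\sum_{e\in E_N}\cc(k_e)+O(\eps^{10}N^4+N^3).
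\end{equation}
If $N$ is large, then for every flow $k$,
\begin{equation}\label{eq:local}
\log\Xi(k)=\log\Xi_\gamma(k)+t\sum_{e\in\gamma}\cc(k_e)+O(\eps^{10}|\gamma|).
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq:degree}, Lemma~\ref{lem:KP} applies to both sums, with $z(\nu)=v_\beta(\nu)\rho(\nu(k))$, $\ell(\nu)=\|\nu\|$ and $x=\eps$. The cluster series are real by the symmetry $\nu\mapsto-\nu$, which gives positivity.

A vortex that does not touch the boundary of $B_N$ extends by zero to a closed form on $\Z^4$. By Lemma~\ref{lem:minimal}, a cluster of degree at most $9$ that does not touch the boundary is a single vortex $\pm d\one_e$. For each $e$, these vortices contribute $t\,\cc(k_e)$. Clusters that touch the boundary contribute $O(N^3)$, and those of degree at least $10$ contribute $O(\eps^{10}N^4)$. This proves~\eqref{eq:bulk}.

The difference $\log\Xi(k)-\log\Xi_\gamma(k)$ is the sum over the clusters that contain a vortex $\nu$ linking $\gamma$. Such a cluster meets $\supp q$. Those of degree above $N/4$ therefore contribute at most $|\supp q|\,2^{-N/4}$, which is less than $\eps^{10}$ for large $N$.

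A cluster of degree $m\le N/4$ lies in a cube of side $m$, far from the boundary. By (P2), $\nu=da$ with $a$ supported in a cube of side $m+2$ containing the cluster. Since $\sum_{e\in\gamma}a_e\ne0$, this cube meets $\gamma$. Thus the cluster contains one of the at most $Cm^4|\gamma|$ plaquettes within distance $Cm$ of $\gamma$. The degrees $m\ge10$ contribute at most
\[
C|\gamma|\sum_{m\ge10}m^4(\eps/x_0)^m\le C\eps^{10}|\gamma|.
\]
The clusters that remain are the single vortices $\pm d\one_e$ with $e\in\gamma$. This proves~\eqref{eq:local}.
\end{proof}

\begin{remark}\label{rem:sharp}
The power $\eps^4$ in our theorems is optimal for every $n$. Take $\kappa=0$ and let $\gamma$ bound a plaquette, so that $\E_{N,\beta,0}[W_\gamma]=\Xi(\gamma)/\Xi(0)$. By Lemma~\ref{lem:minimal}, a cluster of degree $10$ away from the boundary is a single vortex $\nu$ with values in $\{0,\pm1\}$. It adds $(1-\cc(\nu(\gamma)))\eps^{10}\ge0$ to $-\log\langle W_\gamma\rangle_{\beta,0}$. One such vortex is $d(\one_e\pm\one_{e'})$, where $e\in\gamma$ and $e'\notin\gamma$ share a plaquette on which the two terms cancel, and it links $\gamma$. Hence
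\[
-\log\langle W_\gamma\rangle_{\beta,0}-\lambda(\beta,0)|\gamma|\ge(1-\cos\vartheta)\eps^{10}-O(\eps^{11}).
\]
\end{remark}

\section{From gauge fields to flows}\label{sec:flows}

In this section and the next, we assume $\kappa\le\kappa_1$ and write $v=v_\kappa$ and $\E_N=\E_{N,\beta,\kappa}$. Our first goal is the following lower bound on the Wilson loop expectation.

\begin{proposition}\label{prop:lower}
We have
\begin{equation}\label{eq:jensen}
-\log\langle W_\gamma\rangle_{\beta,\kappa}\le c_n\eps^6|\gamma|\bigl(D(\beta,\kappa)+C\eps^4\bigr)
\end{equation}
and, with $\kappa'=(1-2At)\kappa$,
\begin{equation}\label{eq:Dbeta}
D(\beta,\kappa)\le D(\kappa')+C\eps^4.
\end{equation}
\end{proposition}

Before the proof, we set up the flow representation. Define $\hat f$ by $f(g)=\sum_{j\in G}\hat f(j)\rho(jg)$. Replacing $f$ by $\bar f$ multiplies $\hat f$ by $\cc$. For any functions $f_e$ on $G$ and any set $\Omega$ of closed $2$-forms,
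\begin{equation}\label{eq:fourier}
\sum_{\sigma\colon d\sigma\in\Omega}v_\beta(d\sigma)\prod_ef_e(\sigma_e)
=n^{|V_N|-1}\sum_{k\text{ flow}}\ \prod_e\hat f_e(k_e)\sum_{\omega\in\Omega}v_\beta(\omega)\rho(\omega(k)).
\end{equation}
To see this, expand each $f_e$ and write the solutions of $d\sigma=\omega$ as $a+d\eta$. Each solution arises from $n$ functions $\eta$, and the sum over $\eta$ vanishes unless $k$ is a flow.

The function $\hat v$ is even, and expanding $e^{\kappa(\rho(g)+\rho(-g))}$ shows that it is non-negative. Write $\hat v(k)=\prod_e\hat v(k_e)$. By Proposition~\ref{prop:vortex},
\[
\pi(k)\propto\hat v(k)\,\Xi(k)
\]
is a probability measure on flows. It is invariant under $k\mapsto-k$, and we write $\pi[\,\cdot\,]$ for its expectation. Put $X_e=\bar v(\sigma_e)/v(\sigma_e)$. From~\eqref{eq:fourier},
\begin{equation}\label{eq:pi}
\E_N[W_\gamma]=\pi\Bigl[\frac{\Xi(k+\gamma)}{\Xi(k)}\Bigr],\qquad
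\pi[\cc(k_e)]=\E_N[X_e]=D_{N,e}(\beta,\kappa).
\end{equation}
Applying~\eqref{eq:local} to $k$ and to $k+\gamma$, we find that for large $N$,
\begin{equation}\label{eq:key}
\E_N[W_\gamma]=e^{O(\eps^{10}|\gamma|)}\,\pi\Bigl[\exp\Bigl(t\sum_{e\in\gamma}\bigl(\cc(k_e+1)-\cc(k_e)\bigr)\Bigr)\Bigr].
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
By symmetry, $\pi[\cc(k_e+1)]=\cos\vartheta\;\pi[\cc(k_e)]$. Jensen's inequality in~\eqref{eq:key}, together with~\eqref{eq:pi}, gives~\eqref{eq:jensen} as $N\to\infty$.

For~\eqref{eq:Dbeta}, consider the probability measure $\pi'(k)\propto\hat v(k)\prod_e(1+2t\,\cc(k_e))$ on flows. It has the same support as $\pi$, and there~\eqref{eq:bulk} gives
\[
\log\frac{\pi'(k)}{\pi(k)}=\text{const}+t\sum_{e\in E_N}\cc(k_e)+O(\eps^{10}N^4+N^3).
\]
Since relative entropy is non-negative, the left-hand side has non-positive mean under $\pi$ and non-negative mean under $\pi'$. Therefore
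\begin{equation}\label{eq:entropy}
t\sum_e\pi[\cc(k_e)]\le t\sum_e\pi'[\cc(k_e)]+C(\eps^{10}N^4+N^3).
\end{equation}
In the setting of Proposition~\ref{prop:ginibre}, take $X=V_N$, $I=E_N$, $L_e\eta=(d\eta)_e$, and $f_e=v^{(2t)}$ for all $e$. By~\eqref{eq:fourier} with $\Omega=\{0\}$, we have $\pi'[\cc(k_e)]=Z_f(\one_e)/Z_f(0)$. Lemma~\ref{lem:order}(iii) gives $v^{(2t)}\succeq v_{\kappa'}$, so
\[
\pi'[\cc(k_e)]\le D_{N,e}(\infty,\kappa').
\]
Divide~\eqref{eq:entropy} by $t|E_N|$, let $N\to\infty$, and use~\eqref{eq:pi} and~\eqref{eq:average}.
\end{proof}

\section{An upper bound on the Wilson loop expectation}\label{sec:upper}

For $0\le s\le2t$, let
\[
\Phi_N(s)=\E_N\Bigl[\,\prod_{e\in\gamma}(1-sX_e)\Bigr].
\]
Since $0<X_e\le e^{4\kappa_1}$, all the factors are close to $1$.

\begin{proposition}\label{prop:upper}
Let $\kappa''=\kappa/(1-At)$ and let $N$ be large. Then
\begin{equation}\label{eq:WPhi}
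\E_N[W_\gamma]\le e^{C\eps^{10}|\gamma|}\,\Phi_N\bigl((1-\cos\vartheta)t\bigr),
\end{equation}
and for $0\le s\le2t$,
\begin{equation}\label{eq:Phi}
-\log\Phi_N(s)\ge|\gamma|\bigl(\min(s,t)D(\kappa)+\max(s-t,0)D(\kappa'')-C\eps^{10}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
In~\eqref{eq:key}, we may replace the exponential by $\prod_{e\in\gamma}(1+t\,\cc(k_e+1)-t\,\cc(k_e))$, at the cost of a factor $e^{O(t^2|\gamma|)}$. By~\eqref{eq:fourier}, the $\pi$-expectation of this product is
\[
\E_N\Bigl[\,\prod_{e\in\gamma}\bigl(1-(1-\cos\vartheta)tX_e+itX_e'\bigr)\Bigr],\qquad
X_e'=\sin\vartheta\;\frac{v(\sigma_e+1)-v(\sigma_e-1)}{2v(\sigma_e)}.
\]
As $X_e'$ is real and bounded, each factor has modulus at most $e^{Ct^2}(1-(1-\cos\vartheta)tX_e)$. This proves~\eqref{eq:WPhi}.

For $|r|\le t$, the function $v^{(r)}$ is positive. Define
\[
Y(r)=\sum_{\sigma\colon d\sigma\in\Omega_\gamma}v_\beta(d\sigma)\prod_{e\notin\gamma}v(\sigma_e)\prod_{e\in\gamma}v^{(r)}(\sigma_e).
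\]
By~\eqref{eq:fourier}, $\Phi_N(s)=\pi[\prod_{e\in\gamma}(1-s\,\cc(k_e))]$. By~\eqref{eq:local},
\[
\Xi(k)\prod_{e\in\gamma}\bigl(1-s\,\cc(k_e)\bigr)=e^{O(\eps^{10}|\gamma|)}\,\Xi_\gamma(k)\prod_{e\in\gamma}\bigl(1+(t-s)\cc(k_e)\bigr).
\]
Both sides are positive, so we may sum against $\hat v(k)$ and keep the error factor. We do this for $s$ and for $0$, and use~\eqref{eq:fourier} with $\Omega=\Omega_\gamma$. The result is
\begin{equation}\label{eq:ratio}
\Phi_N(s)=e^{O(\eps^{10}|\gamma|)}\,\frac{Y(t-s)}{Y(t)}.
\end{equation}

For $e\in\gamma$, let $Y_e(r)$ be obtained from $Y(r)$ by replacing $v^{(r)}$ with $\overline{v^{(r)}}$ at the edge $e$. Since $v^{(r)}\le(1+Ct)v$, we have $\overline{v^{(r)}}\le(1+Ct)\bar v$, and hence
\[
Y'(r)\ge(1-Ct)\sum_{e\in\gamma}Y_e(r).
\]
Let $\tilde\kappa=\kappa$ if $r\ge0$, and $\tilde\kappa=\kappa''$ if $r<0$. By Lemma~\ref{lem:order}, we have $v_{\tilde\kappa}\succeq f'$ whenever $f'$ is a translate of $v$ or of $v^{(r)}$. For $r\ge0$ this needs only parts (i) and (ii).

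Fix $\omega\in\Omega_\gamma$ and $a$ with $da=\omega$. The terms with $d\sigma=\omega$ are those with $\sigma=a+d\eta$. Take $X$, $I$ and $L_e$ as in the previous section. Let $f'_e=v^{(r)}(\cdot+a_e)$ on $\gamma$ and $f'_e=v(\cdot+a_e)$ elsewhere. Up to the common factor $v_\beta(\omega)/n$, these terms contribute $Z_{f'}(0)$ to $Y(r)$ and $\frac12(Z_{f'}(\one_e)+Z_{f'}(-\one_e))$ to $Y_e(r)$. Apply Proposition~\ref{prop:ginibre} with all $f_e=v_{\tilde\kappa}$, and sum over $\omega$. This gives
\[
Y_e(r)\ge D_{N,e}(\infty,\tilde\kappa)\,Y(r)\ge D(\tilde\kappa)\,Y(r).
\]
Thus $(\log Y)'(r)\ge|\gamma|(D(\tilde\kappa)-Ct)$. Integrating over $[t-s,t]$ and using~\eqref{eq:ratio} proves~\eqref{eq:Phi}.
\end{proof}

\section{Large hopping parameter}\label{sec:large}

Since $D(\kappa)\to0$ as $\kappa\to\infty$, we need an error term that also decays in $\kappa$. It comes from the expansion used in~\cite{F2,F3}.

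\begin{proposition}\label{prop:large}
If $\kappa\ge\kappa_1$, then $\bigl|\log\langle W_\gamma\rangle_{\beta,\kappa}+\lambda(\beta,\kappa)|\gamma|\bigr|\le C\eps^{10}v_\kappa(1)|\gamma|$.
\end{proposition}

\begin{proof}
Call two edges adjacent if they share a plaquette, and take all $1$-forms with connected support as polymers. For $y\in\mathbb C$ with $|y|\le1$, put
\[
z_y(\sigma)=(y/\eps)^{\|d\sigma\|}v_\beta(d\sigma)\prod_ev_\kappa(\sigma_e),\qquad
Z(y)=\sum_\sigma z_y(\sigma),\qquad Z_\gamma(y)=\sum_\sigma z_y(\sigma)W_\gamma(\sigma).
\]
Both $z_y$ and $W_\gamma$ factor over compatible polymers. By~\eqref{eq:degree}, $|z_y(\sigma)|\le v_\kappa(1)^{|\supp\sigma|}$. Lemma~\ref{lem:KP}, with $\ell(\sigma)=|\supp\sigma|$, gives $Z_\gamma(y)/Z(y)=e^{F(y)}$, where
\[
F(y)=\sum_\cV\psi(\cV)z_y(\cV)\Bigl(\prod_{\sigma\in\cV}W_\gamma(\sigma)-1\Bigr).
\]
The number $F(\eps)$ is real by symmetry, so it equals $\log\E_{N,\beta,\kappa}[W_\gamma]$.

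Each term of $F$ is a monomial in $y$ of degree $\sum_{\sigma\in\cV}\|d\sigma\|$. It vanishes if this degree is zero, or if $\cV$ does not meet $\gamma$. So $F(y)=\sum_{j\ge1}a_jy^j$ with $\sum_j|a_j|\le Cv_\kappa(1)|\gamma|$. The clusters that meet $\gamma$ and touch the boundary of $B_N$ have total weight $o(1)$ as $N\to\infty$. By Lemma~\ref{lem:minimal}, every other contributing cluster has degree $6$ or at least $10$. Hence
\[
F(\eps)=a_6\eps^6+O\bigl(\eps^{10}v_\kappa(1)|\gamma|\bigr)+o(1).
\]

It remains to find $a_6$. Let $\omega$ be closed, with $\|\omega\|\le6$ and $\omega(\gamma)\ne0$. One of its vortices meets $\supp q$, and so avoids the boundary if $N$ is large. By Lemma~\ref{lem:minimal}, $\omega=\pm d\one_e$ with $e\in\gamma$. Therefore, as $y\to0$,
\[
e^{F(y)}-1=\frac{Z_\gamma(y)-Z(y)}{Z(y)}=y^6\sum_{e\in\gamma}\sum_{g\in\{1,-1\}}\bigl(\rho(g)-1\bigr)D_{N,e}(\infty,\kappa)+O_N(|y|^7).
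\]
Thus $a_6=-c_n\sum_{e\in\gamma}D_{N,e}(\infty,\kappa)$. Now let $N\to\infty$.
\end{proof}

\section{Regularity of the Ising energy}\label{sec:ising}

The shifts in Theorem~\ref{thm:Zn} have size $\eps^6$, and we want their effect to be $O(\eps^4)$. The next proposition provides this. In this section, constants may depend on $J$, and $J_c$ is the critical coupling.

\begin{proposition}\label{prop:holder}
For every $J>0$ there is $C$ such that $|\cE(J')-\cE(J)|\le C|J'-J|^{2/3}$ for all $J'\ge0$.
\end{proposition}

\begin{proof}
We may assume that $\delta=|J'-J|$ is small.

\emph{The case $J>J_c$.} Let $p=1-e^{-2J}$. Let $\phi^0_{L,p}$ and $\phi^1_{L,p}$ be the probabilities that a fixed edge at the origin is open in the free and wired FK--Ising measures on $B_L$. Then
\[
\phi^0_{L,p}\le\tfrac p2\bigl(1+\cE(J)\bigr)\le\phi^1_{L,p},
\]
and likewise at $J'$. Near $p$, the derivatives of both bounds in $p$ are at most $CL^4$. Duminil-Copin, Goswami and Raoufi \cite[Proposition~1.5]{DGR} proved that for $J>J_c$ there is $c>0$ with
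\[
\phi^1_{L,p}-\phi^0_{L,p}\le\exp\bigl(-c(\log L)^{1+c}\bigr)\quad\text{for all }L\in4\mathbb N.
\]
Hence $|\cE(J')-\cE(J)|\le C(\delta L^4+L^{-8})$. Take $L$ of order $\delta^{-1/12}$.

\emph{The case $J\le J_c$.} Consider spins $\tau_x=\pm1$ with weight $\exp(K\sum_{xy}\tau_x\tau_y+h\sum_x\tau_x)$, where $K\ge J/2$ and $h>0$. The Gibbs state is unique, and its correlations are smooth in $(K,h)$ and cluster exponentially~\cite{LP}. Let $m(K,h)$ be the magnetization, $\cE(K,h)$ the nearest neighbor correlation, $\Gamma(x)=\langle\tau_0;\tau_x\rangle\ge0$, and $\chi=\sum_x\Gamma(x)=\partial_hm$. We use four known results.
\begin{enumerate}[label=(\alph*)]
\item The GHS inequality $\langle\tau_x;\tau_y;\tau_z\rangle\le0$~\cite{GHS}. It gives $\chi\le m/h$, $\partial_h\cE\le2m\chi$ and $\partial_Km\le8m\chi$.
\item Lebowitz's inequality~\cite{L}. If $\tau'$ is an independent copy and $\tau^\pm=(\tau\pm\tau')/\sqrt2$, then
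\[
\langle\tau^+_x\tau^+_z\tau^-_y\tau^-_w\rangle\le\langle\tau^+_x\tau^+_z\rangle\langle\tau^-_y\tau^-_w\rangle=\bigl(\Gamma(x-z)+2m^2\bigr)\Gamma(y-w).
\]
Since $\tau_x\tau_y-\tau'_x\tau'_y=\tau^+_x\tau^-_y+\tau^-_x\tau^+_y$, it gives $\partial_K\cE\le C(\sum_x\Gamma(x)^2+m^2\chi)$.
\item The infrared bound $0\le\hat\Gamma(\xi)\le C|\xi|^{-2}$ for $\xi\in[-\pi,\pi]^4$, which holds also in a field~\cite{FSS}. With $\hat\Gamma\le\chi\le1/h$ and Parseval's identity, it gives $\sum_x\Gamma(x)^2\le C\log(2+1/h)$.
\item The bound $m(J_c,h)\le Ch^{1/3}|\log h|$ for small $h$, due to Aizenman and Fern\'andez~\cite{AF}; see also \cite[Theorem~2.7]{P}. In particular, $m(J_c,h)\le Ch^{1/4}$ for all $h>0$.
\end{enumerate}

Put $h=\delta^{4/3}$ and $M=m(J_c+\delta,h)$. Along the path $r\mapsto(J_c+\delta-r,\,h+8Mr)$, the derivative of $m$ is at least $8\chi(M-m)$, by~(a). So $m$ never drops below $M$ on this path. By~(d),
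\[
M\le m(J_c,h+8M\delta)\le C(h+8M\delta)^{1/4},
\]
and hence $M\le C\delta^{1/3}$. For $|K-J|\le\delta$, Griffiths' inequality gives $m(K,h)\le M$, and (a)--(c) then give
\[
\partial_K\cE(K,h)\le C\bigl(\log(1/\delta)+M^3/h\bigr)\le C\delta^{-1/3}.
\]
Also $\cE(J+\delta)\le\cE(J+\delta,h)$, by Griffiths' inequality. At $J-\delta<J_c$ the zero-field Gibbs state is unique, so integrating $\partial_h\cE\le\partial_h(m^2)$ yields $\cE(J-\delta,h)\le\cE(J-\delta)+M^2$. Altogether $\cE(J+\delta)-\cE(J-\delta)\le C\delta^{2/3}$. Since $\cE$ is monotone, the proof is complete.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:Zn}}

Take the smallest admissible $\kappa_1$, so that all constants depend only on $n$. For $\kappa\ge\kappa_1$, Proposition~\ref{prop:large} and the bound $D(\kappa)\ge v_\kappa(1)$ give~\eqref{eq:Zn} without the shifts. The version with shifts follows because $D$ is non-increasing.

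For $\kappa\le\kappa_1$, combine Proposition~\ref{prop:lower} with Proposition~\ref{prop:upper} at $s=(1-\cos\vartheta)t$, and let $N\to\infty$. Since $D(\kappa)\ge D(\kappa'')$, we obtain
\[
D(\kappa'')-C\eps^4\le\frac{-\log\langle W_\gamma\rangle_{\beta,\kappa}}{c_n\eps^6|\gamma|}\le D(\kappa')+C\eps^4.
\]
If $n\ge4$, then $s\le t$, and the left-hand side holds with $D(\kappa)$ in place of $D(\kappa'')$. Finally, $\kappa_-\le\kappa'\le\kappa''\le\kappa_+$ for a suitable $C$, and $D\ge v_{2\kappa_1}(1)$ on $[0,2\kappa_1]$. This gives~\eqref{eq:Zn}. \qed

\subsection{Proof of Theorem~\ref{thm:Z2}}

Here $\eps^4=e^{-16\beta}$ and $D(\kappa)=\cosh4\kappa-\cE(2\kappa)\sinh4\kappa$. If $\kappa=0$ or $\kappa\ge\kappa_1$, then Theorem~\ref{thm:Zn} involves no shift, and it gives~\eqref{eq:Z2} with a universal constant. Otherwise, Proposition~\ref{prop:holder} gives $|D(\kappa_\pm)-D(\kappa)|\le C(\kappa)\eps^4$, and~\eqref{eq:Z2} follows again.

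The function $D$ is continuous on $(0,\infty)$ by Proposition~\ref{prop:holder}, and at $0$ because $v_\kappa(1)\le D(\kappa)\le1$. So it is uniformly continuous and bounded away from zero on $[0,2\kappa_1]$. Hence $D(\kappa_\pm)/D(\kappa)\to1$ uniformly in $\kappa\le\kappa_1$, which proves the last assertion. \qed

\subsection{Proof of Theorem~\ref{thm:limit}}

As $\kappa$ is now fixed, we may enlarge $\kappa_1$ so that $\kappa\le\kappa_1$. We first construct the exceptional loops.

\begin{lemma}\label{lem:dense}
If $n=3$ and $\kappa>0$, then as $\beta\to\infty$,
\[
\inf_\gamma\frac{-\log\langle W_\gamma\rangle_{\beta,\kappa}}{t|\gamma|}\le D(\kappa)+\tfrac12D(\kappa+)+o(1).
\]
\end{lemma}

\begin{proof}
Color the unit squares of $[-N,N]^2$ as a chessboard, and let $\mathcal H$ be the union of the boundaries of the black squares. The Cartesian product of the graph $\mathcal H$ with itself is a connected subgraph of $B_N$ with even degrees. It contains all but $O(N^3)$ edges of $B_N$. Let $\gamma$ be an Euler circuit of it. By Ginibre's inequality, $\langle W_\gamma\rangle_{\beta,\kappa}\ge\E_N[W_\gamma]$.

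Put $\mathcal Y(r)=\sum_{k\text{ flow}}\hat v(k)\exp(r\sum_e\cc(k_e))$. We insert~\eqref{eq:bulk} into
\[
\E_N[W_\gamma]=\frac{\sum_k\hat v(k)\Xi(k+\gamma)}{\sum_k\hat v(k)\Xi(k)}.
\]
In the numerator, we pair $k$ with $-k$ and apply the inequality between the arithmetic and geometric means. Since $\frac12(\cc(1+j)+\cc(1-j))=-\frac12\cc(j)$, this gives
\[
\E_N[W_\gamma]\ge e^{-C(\eps^{10}N^4+N^3)}\,\frac{\mathcal Y(-t/2)}{\mathcal Y(t)}.
\]

For $n=3$, the ratio $\hat v_\kappa(\pm1)/\hat v_\kappa(0)=(1-e^{-3\kappa})/(1+2e^{-3\kappa})$ is strictly increasing in $\kappa$. The factor $e^{r\cc}$ multiplies it by $e^{-3r/2}$. So for small $|r|$, the function $\hat v_\kappa e^{r\cc}$ is proportional to $\hat v_{\kappa(r)}$, where $\kappa(r)$ is continuous and strictly decreasing, with $\kappa(0)=\kappa$. By~\eqref{eq:fourier} with $\Omega=\{0\}$, we have $(\log\mathcal Y)'(r)=\sum_eD_{N,e}(\infty,\kappa(r))$. Using~\eqref{eq:average} and dominated convergence,
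\[
\limsup_{N\to\infty}\frac{-\log\langle W_\gamma\rangle_{\beta,\kappa}}{|\gamma|}\le\int_{-t/2}^tD(\kappa(r))\,dr+C\eps^{10}.
\]
The integrand tends to $D(\kappa)$ as $r\downarrow0$, and to $D(\kappa+)$ as $r\uparrow0$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Since $D$ is left-continuous, Theorem~\ref{thm:Zn} gives
\begin{equation}\label{eq:limsup}
\limsup_{\beta\to\infty}\,\sup_\gamma R_\beta(\gamma)\le1
\end{equation}
for every $n$. For $n\ge4$ it also gives the matching lower bound, and the case $n=2$ is contained in Theorem~\ref{thm:Z2}. This proves~(ii). If $D$ is differentiable at $\kappa$, then $D(\kappa_\pm)=D(\kappa)+O(\eps^6)$, which proves~(iv).

Let $n=3$, so that $\lambda(\beta,\kappa)=\frac32tD(\kappa)$. Proposition~\ref{prop:upper} with $s=\frac32t$ gives
\[
-\log\langle W_\gamma\rangle_{\beta,\kappa}\ge t|\gamma|\bigl(D(\kappa)+\tfrac12D(\kappa'')-C\eps^4\bigr).
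\]
For $\kappa>0$, this and Lemma~\ref{lem:dense} prove~(iii). For $\kappa=0$, use $D(0+)=D(0)$ and~\eqref{eq:limsup} in place of the lemma.

It remains to prove~(i). For $|\eta|\le\frac12$ we have $\sup_{x\ge0}|e^{-(1+\eta)x}-e^{-x}|\le C|\eta|$. So (i) follows from (ii) when $n\ne3$. When $n=3$, \eqref{eq:limsup} gives $\langle W_\gamma\rangle_{\beta,\kappa}\ge e^{-\lambda(\beta,\kappa)|\gamma|}-o(1)$, and we need the reverse bound.

Put $\Lambda=t|\gamma|D(\kappa)$ and $H=t\sum_{e\in\gamma}X_e\ge0$, and write $\langle\cdot\rangle=\langle\cdot\rangle_{\beta,\kappa}$. By~\eqref{eq:WPhi}, by~\eqref{eq:Phi} with $s=t$, and by~\eqref{eq:Dbeta}, respectively,
\[
\langle W_\gamma\rangle\le e^{C\eps^4\Lambda}\langle e^{-3H/2}\rangle,\qquad
\langle e^{-H}\rangle\le e^{-(1-C\eps^4)\Lambda},\qquad
\langle H\rangle\le(1+o(1))\Lambda,
\]
uniformly in $\gamma$. Fix $M>0$. If $\Lambda>M$, then the first two bounds show that $\langle W_\gamma\rangle\le e^{-M/2}$ for large $\beta$. If $\Lambda\le M$, then the last two give
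\[
\bigl\langle e^{-(H-\Lambda)}-1+(H-\Lambda)\bigr\rangle\le o(1).
\]
The function $e^{-x}-1+x$ is non-negative, and it is bounded away from zero outside any neighborhood of $0$. Hence $H-\Lambda\to0$ in probability, uniformly over these loops. The first bound now gives $\langle W_\gamma\rangle\le e^{-3\Lambda/2}+o(1)$. Since $\frac32\Lambda=\lambda(\beta,\kappa)|\gamma|$ and $M$ is arbitrary, (i) follows.
\end{proof}

\end{document}
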